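\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,parskip}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\title{A short proof of the limit theorem for preferential attachment with location-based choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Haslegrave, Jordan and Yarrow showed that in preferential attachment with location-based choice the degree-weighted distribution of locations converges almost surely, and determined which zeros of an associated polynomial can occur as its limiting values. Their proof rests on four theorems of stochastic approximation. We give a short proof which uses none of these, and instead applies Taylor's formula to three explicit test functions. Stable zeros and touchpoints are covered by the same estimate, and unstable zeros are excluded by a linear recursion. We also identify the two one-sided limits of the limiting distribution function, which corrects the original statement at certain touchpoints. The results on persistent hubs and on the phase transition follow quickly.

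{\bf Keywords}: Preferential Attachment, Location, Condensation, Stochastic Approximation, Touchpoints
\end{abstract}

\section{Introduction}

In the preferential attachment model of Barab\'asi and Albert \cite{BA}, a network grows one vertex at a time, and newcomers favour neighbours of high degree. In the version of Dorogovtsev, Mendes and Samukhin \cite{DMS}, the chance of being chosen is proportional to degree plus a constant $\alpha$. When vertices also carry a fitness, as proposed by Bianconi and Barab\'asi \cite{BB}, a vanishing proportion of them may collect a positive proportion of the edges. This is known as condensation. Freeman and Jordan \cite{FJ} found it in a model where each newcomer draws a sample by preferential attachment and joins the fittest member.

Haslegrave, Jordan and Yarrow \cite{HJY} replaced fitness by a location in $[0,1]$, and let the newcomer join the sampled vertex of any given, or random, rank. Their main theorem says that the proportion of the total weight lying in $[0,x]$ converges to a zero of an explicit polynomial, that stable zeros and touchpoints are possible limits, and that unstable zeros are not. From it they obtain phase transitions for condensation. Grauer, L\"uchtrath and Yarrow \cite{GLY} later used it to find the degree distribution when there is no condensation.

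The proof in \cite{HJY} checks the hypotheses of four separate theorems. Those on convergence, stable zeros and unstable zeros are quoted from Pemantle's survey \cite{Pem07}, and go back to Hill, Lane and Sudderth \cite{HLS} and Pemantle \cite{Pem90}. The one on touchpoints is quoted from Antunovi\'c, Mossel and R\'acz \cite{AMR}, and goes back to Pemantle \cite{Pem91}. Most of the work lies in the last two. For example, the usual treatment of an unstable zero, written out by Renlund \cite{Ren}, localises the process, uses one stopping time to move it a distance of order $N^{-1/2}$ from the zero after time $N$, and uses a second to keep it away. More general results of this type are due to Tarr\`es \cite{Tar} and to Raimond and Tarr\`es \cite{RT}.

In this paper we prove the theorem directly from the definition of the model. The only probabilistic limit theorems we use are the convergence of bounded submartingales and L\'evy's zero--one law; there are no stopping times, couplings or maximal inequalities. Two devices account for the saving. A smoothed indicator of an interval, with edges of width about $n^{-1/3}$ at time $n$, deals with stable zeros and touchpoints together. A bounded function which is quadratic near an unstable zero replaces the localisation and both stopping times by one linear recursion for an expectation.

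The use of test functions in stochastic approximation is classical, both for convergence and for non-convergence; see Nevel'son and Has'minski\u{\i} \cite{NH}. Our proof of convergence is the standard argument of this kind. From Pemantle's work we take the idea of holding the process on the attracting side of a touchpoint, the scale $N^{-1/2}$ at an unstable zero, and the final appeal to the zero--one law. The calculation of the drift, and the idea of steering the graph through finitely many prescribed steps, appear in \cite{HJY}. The general theorems mentioned above apply more widely than our argument, which makes use of the smoothness of the drift.

Section \ref{sec:results} describes the model and states the results. The whole proof of the main theorem is in Section \ref{ss:main}, and the remaining results are deduced in Section \ref{ss:rest}. Section \ref{sec:example} gives an example of the behaviour at a touchpoint.

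\section{The model and results}\label{sec:results}

\subsection{The model}

The parameters are an integer $r\geq2$, a probability vector $\Xi=(\Xi_1,\dots,\Xi_r)$ and a real number $\alpha>-1$. The initial graph $G_0$ is a tree on $n_0\geq2$ vertices, which have given distinct locations in $(0,1)$. The \emph{weight} of a vertex is its degree plus $\alpha$. Let $\mathcal F_n$ be the $\sigma$-algebra generated by the graphs and locations up to time $n$, and write $\E_n$ and $\PP_n$ for expectation and probability given $\mathcal F_n$.

Given $\mathcal F_n$, we draw a uniform location $x_{n+1}\in[0,1]$ and a rank $l$ with law $\Xi$. As in \cite{HJY}, these two may depend on each other. Independently of them we sample $r$ vertices of $G_n$, with replacement and with probabilities proportional to weight. The tree $G_{n+1}$ is obtained by joining a new vertex at $x_{n+1}$ to the $l$th member of the sample, in increasing order of location. Each step adds $2+\alpha$ to the total weight, which at time $n$ is therefore
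\[W_n=(n+n_0-1)(2+\alpha)+\alpha.\]

\subsection{Results}

Let $\nu_n(S)$ be the proportion of the weight of $G_n$ carried by vertices located in $S$, and put $\Psi_n(x)=\nu_n[0,x]$. Define the polynomials
\[g(y)=\sum_{l=1}^r\Xi_l\sum_{i=l}^r\binom riy^i(1-y)^{r-i},\qquad
F_x(y)=(1+\alpha)x-(2+\alpha)y+g(y).\]
The second is written $F_1(y;x,\Xi)$ in \cite{HJY}. For $x\in(0,1)$ we have $F_x(0)>0>F_x(1)$, so $F_x$ has finitely many zeros in $[0,1]$, all in the interior. Such a zero is \emph{stable} if $F_x$ changes from positive to negative there, and \emph{unstable} if it changes from negative to positive. Otherwise it is a \emph{touchpoint}, which we call \emph{positive} or \emph{negative} according to the sign of $F_x$ on either side.

The main theorem is the following; see \cite[Theorems 2.2 and 3.2]{HJY}.

\begin{thm}\label{main}
Almost surely, $\nu_n$ converges weakly to a (possibly random) probability measure $\nu$ on $[0,1]$. Moreover, for each $x\in(0,1)$:
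\begin{enumerate}
\item $\Psi_n(x)$ converges almost surely, and its limit $\Psi(x)$ is a zero of $F_x$;
\item if $p$ is a stable zero or a touchpoint of $F_x$, then $\PP(\Psi(x)=p)>0$;
\item if $p$ is an unstable zero of $F_x$, then $\PP(\Psi(x)=p)=0$.
\end{enumerate}
\end{thm}

Write $\Psi^-(x)=\nu[0,x)$ and $\Psi^+(x)=\nu[0,x]$. Weak convergence gives $\Psi^-(x)\leq\Psi(x)\leq\Psi^+(x)$, so $\Psi$ is the distribution function of $\nu$ up to the choice of value at a jump. In \cite{HJY} the three properties are proved for the pointwise limit, as above, and then stated for the distribution function. The choice of value does matter, because $\nu$ can have an atom at a fixed location. The next result shows that $\Psi^+$ has all the stated properties, except that it never equals a positive touchpoint.

\begin{thm}\label{sides}
Almost surely, for all $x\in(0,1)$ simultaneously, $\Psi^+(x)$ is a stable zero or a negative touchpoint of $F_x$. For fixed $x$, it equals each such zero with positive probability. The same statements hold for $\Psi^-$, with positive touchpoints in place of negative ones.
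\end{thm}

Our method also gives the persistent hubs of \cite[Theorem 2.3]{HJY}, without the two-dimensional stability analysis used there.

\begin{thm}\label{hub}
Let $v_0$ be a vertex of $G_0$ with location $z$, and let $D_n$ be its weight in $G_n$ divided by $W_n$. If $p\geq p'$ are stable zeros of $F_z$, then $(\Psi_n(z),D_n)\to(p,p-p')$ with positive probability.
\end{thm}

Condensation at $x$ means that $\nu$ has an atom at $x$. The following corollary recovers \cite[Theorems 2.4 to 2.6]{HJY}; the expression for the critical value for general $\Xi$ is from \cite{GLY}.

\begin{cor}\label{atoms}
Let $\alpha_{\mathrm c}=\max_{[0,1]}g'-2$.
\begin{enumerate}
\item If $x\in(0,1)$ and $F_x$ has a touchpoint, then $\nu$ has an atom at $x$ with positive probability.
\item Almost surely, $\nu$ has an atom if and only if $\alpha<\alpha_{\mathrm c}$.
\item If $\Xi_k=1$, then almost surely $\nu$ has at most one atom, and, with $0^0=1$,
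\[\alpha_{\mathrm c}=r\binom{r-1}{k-1}\frac{(k-1)^{k-1}(r-k)^{r-k}}{(r-1)^{r-1}}-2.\]
\end{enumerate}
\end{cor}

\section{Proofs}

\subsection{Proof of Theorem \ref{main}}\label{ss:main}

Fix $x\in(0,1)$, and write $F=F_x$, $Y_n=\Psi_n(x)$ and $\Delta_n=Y_{n+1}-Y_n$. All constants below are deterministic, as are all thresholds implicit in the word ``large''.

\begin{lem}\label{step}
There is a constant $c\in(0,1]$ such that for all $n\geq1$,
\[\E_n\Delta_n=\frac{F(Y_n)}{W_{n+1}},\qquad|\Delta_n|\leq\frac1n,\qquad\E_n\Delta_n^2\geq\frac c{n^2}.\]
\end{lem}
\begin{proof}
Let $A$ and $B$ be the indicators that the new vertex and its neighbour, respectively, are located in $[0,x]$. Then
\[W_{n+1}\Delta_n=(1+\alpha)A+B-(2+\alpha)Y_n.\]
The $l$th member of the sample lies in $[0,x]$ exactly when at least $l$ members do, so $\E_nB=g(Y_n)$. Together with $\E_nA=x$, this gives the first claim. The second holds because the right-hand side has modulus at most $2+\alpha$, while $W_{n+1}\geq(2+\alpha)n$.

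With conditional probability $Y_n^r+(1-Y_n)^r\geq2^{-r}$, the sample lies wholly inside or wholly outside $[0,x]$. Given such a sample, $B$ is determined and $A$ still has variance $x(1-x)$. Hence $W_{n+1}^2\E_n\Delta_n^2\geq2^{-r}(1+\alpha)^2x(1-x)$, which gives the third claim.
\end{proof}

If $\phi$ has an $L$-Lipschitz derivative on $[0,1]$, then Lemma \ref{step} and Taylor's formula give
\begin{equation}\label{taylor}
\E_n\phi(Y_{n+1})=\phi(Y_n)+\frac{\phi'(Y_n)F(Y_n)}{W_{n+1}}+R_n,\qquad|R_n|\leq\frac L{2n^2}.
\end{equation}
Each part of the theorem comes from a choice of $\phi$.

\begin{proof}[Proof of part 1 and of weak convergence]
Take $\phi(y)=\int_0^yF$. By \eqref{taylor}, $\phi(Y_n)+L\sum_{k=1}^{n-1}k^{-2}$ is a bounded submartingale whose increments have conditional mean at least $F(Y_n)^2/W_{n+1}$. Thus $\phi(Y_n)$ converges almost surely, and $\sum_nF(Y_n)^2/W_{n+1}$ has finite expectation.

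Since $\Delta_n\to0$, every point of $[\liminf Y_n,\limsup Y_n]$ is a limit point of $(Y_n)$, so $\phi$ is constant on this interval. But $\phi$ is a non-constant polynomial, so the interval is a single point $Y=\Psi(x)$. Since $\sum_n1/W_n=\infty$, we have $F(Y)=0$ almost surely.

Almost surely, then, $\Psi_n(q)$ converges for every rational $q\in(0,1)$. For probability measures on $[0,1]$, convergence of the distribution functions on a dense set implies weak convergence.
\end{proof}

The other two test functions are made from the ramp
\[\theta(t)=\int_{-\infty}^t\max\{0,1-|s-1|\}\,ds.\]
This equals $0$ for $t\leq0$, equals $t^2/2$ on $[0,1]$, and equals $1$ for $t\geq2$. Its derivative is $1$-Lipschitz and takes values in $[0,1]$.

Say that an interval $[a,b]$ with $0<a<b<1$ is \emph{confining} for $F$ if, for some $K\geq0$ and all small $t\geq0$,
\[F(a+t)\geq-Kt^2\qquad\text{and}\qquad F(b-t)\leq Kt^2.\]
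In other words, any outward drift near an endpoint is at most quadratic.

\begin{lem}\label{confine}
Let $[a,b]$ be confining for $F$, and let $I\subset(a,b)$ be compact. There is a constant $C$ such that, for all large $N$,
\[\PP_N\bigl(Y\in[a,b]\bigr)\geq1-CN^{-1/3}\quad\text{on the event }\{Y_N\in I\}.\]
\end{lem}
\begin{proof}
Put $\phi_n(y)=\theta\bigl(n^{1/3}\min\{y-a,b-y\}\bigr)$, and note that $\phi_{n+1}\geq\phi_n$. For large $n$ we have $\phi_n=1$ on $I$ and near the midpoint of $[a,b]$, and $\phi_n'$ is $n^{2/3}$-Lipschitz. The derivative vanishes except on $[a,a+2n^{-1/3}]$, where it lies in $[0,n^{1/3}]$, and on $[b-2n^{-1/3},b]$, where it lies in $[-n^{1/3},0]$. Hence $\phi_n'F\geq-4Kn^{-1/3}$ everywhere. As $W_{n+1}\geq n$, equation \eqref{taylor} gives
\[\E_n\phi_{n+1}(Y_{n+1})\geq\E_n\phi_n(Y_{n+1})\geq\phi_n(Y_n)-(4K+1)n^{-4/3}.\]
Summing, we find that on $\{Y_N\in I\}$ we have $\E_N\phi_n(Y_n)\geq1-CN^{-1/3}$ for all $n\geq N$. Now $0\leq\phi_n\leq1$, and $\phi_n(Y_n)\to0$ if $Y\notin[a,b]$, so letting $n\to\infty$ proves the lemma.
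\end{proof}

We also need to know that $I$ can be reached. Only the case $x'=x$ of the next lemma is required for Theorem \ref{main}.

\begin{lem}\label{reach}
Let $0<x\leq x'<1$, and let $I$ be a neighbourhood of a point $t\in(0,1)$. For all large $N$, there is positive probability that $\Psi_N(x)$ and $\Psi_N(x')$ both lie in $I$.
\end{lem}
\begin{proof}
Call a step \emph{low} if the new vertex and the whole sample lie in $[0,x]$, and \emph{high} if they all lie in $(x',1]$. With positive probability $x_1\leq x$ and $x_2>x'$, after which both kinds of step always have positive conditional probability. A low step adds $2+\alpha$ to the weight in each of $[0,x]$ and $[0,x']$, and a high step adds nothing. If $\lfloor tN\rfloor$ of the steps $3,\dots,N$ are low and the rest are high, then $\Psi_N(x)$ and $\Psi_N(x')$ are both $t+O(1/N)$.
\end{proof}

\begin{proof}[Proof of part 2]
Choose $\epsilon>0$ so that $[p-\epsilon,p+\epsilon]$ lies in $(0,1)$ and contains no other zero of $F$. Set
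\begin{equation}\label{interval}
[a,b]=\begin{cases}
[p-\epsilon,p+\epsilon]&\text{if $p$ is stable,}\\
[p-\epsilon,p]&\text{if $p$ is a positive touchpoint,}\\
[p,p+\epsilon]&\text{if $p$ is a negative touchpoint.}
\end{cases}
\end{equation}
This interval is confining: we have $F(a)>0$ if $a\neq p$, and $F(b)<0$ if $b\neq p$, while at a touchpoint $F(p)=F'(p)=0$. Let $I$ be its closed middle third. For large $N$, Lemmas \ref{confine} and \ref{reach} give $\PP(Y\in[a,b])\geq\frac12\PP(Y_N\in I)>0$. The only zero in $[a,b]$ is $p$, so the result follows from part 1.
\end{proof}

\begin{proof}[Proof of part 3]
Let $N\geq8$ be so large that $(y-p)F(y)\geq0$ whenever $|y-p|\leq2/\sqrt N$, and take $\phi(y)=\theta\bigl(\sqrt N|y-p|\bigr)$. Then $\phi'$ is $N$-Lipschitz and $\phi'F\geq0$ everywhere. We claim that for $n\geq N$ the remainder in \eqref{taylor} satisfies
\begin{equation}\label{remainder}
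R_n\geq\frac N{2n^2}\bigl(c-16\phi(Y_n)\bigr).
\end{equation}
If $\phi(Y_n)\geq\frac18$, then the bracket is at most $-1$, and \eqref{remainder} follows from the bound in \eqref{taylor}. Otherwise $\sqrt N|Y_n-p|<\frac12$. Since $\sqrt N|\Delta_n|\leq\frac12$, both $Y_n$ and $Y_{n+1}$ then lie in the interval on which $\phi(y)=N(y-p)^2/2$. So in this case $R_n=\frac N2\E_n\Delta_n^2\geq cN/(2n^2)$, which proves the claim.

Put $u_n=c-16\,\E_N\phi(Y_n)$. By \eqref{taylor} and \eqref{remainder},
\[u_{n+1}\leq\Bigl(1-\frac{8N}{n^2}\Bigr)u_n\qquad(n\geq N).\]
The factors are non-negative, $u_N\leq c$, and $\sum_{n\geq N}N/n^2\geq1$. Hence $c-16\,\E_N\phi(Y)=\lim u_n\leq ce^{-8}\leq c/2$. Since $\phi\leq1$ and $\phi(p)=0$, it follows that
\[\PP_N(Y\neq p)\geq\E_N\phi(Y)\geq c/32.\]
By L\'evy's zero--one law, as $N\to\infty$ the left-hand side converges almost surely to the indicator of $\{Y\neq p\}$. This indicator is therefore almost surely $1$.
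\end{proof}

This completes the proof of Theorem \ref{main}, for every $\Xi$.

\subsection{Proofs of Theorems \ref{sides} and \ref{hub} and Corollary \ref{atoms}}\label{ss:rest}

\begin{proof}[Proof of Theorem \ref{sides}]
Almost surely, $F_q(\Psi(q))=0$ for all rational $q\in(0,1)$. On this event, for every $x\in[0,1)$ and every rational $q\in(x,1)$,
\[F_x(\Psi(q))=-(1+\alpha)(q-x)<0.\]
As $q\downarrow x$ we have $\Psi(q)\downarrow\Psi^+(x)$. Thus $\Psi^+(x)$ is a zero of $F_x$, and is approached from the right by points at which $F_x$ is negative. For $x\in(0,1)$, it must therefore be a stable zero or a negative touchpoint.

Conversely, fix $x\in(0,1)$ and such a zero $p$, and take $[a,b]$ as in \eqref{interval}. Then $F_x(b)<0$, so we can choose $x'\in(x,1)$ with $F_{x'}(b)<0$. Since $F_{x'}>F_x$, the interval is confining for $F_{x'}$ as well as for $F_x$. By Lemma \ref{reach}, Lemma \ref{confine} at $x$ and at $x'$, and a union bound, $\Psi(x)$ and $\Psi(x')$ both lie in $[a,b]$ with positive probability. On this event $\Psi^+(x)$, which lies between them and is a zero of $F_x$, equals $p$.

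The argument for $\Psi^-$ is the mirror image: we let $q\uparrow x$ for $x\in(0,1]$, and for the converse we choose $x'<x$ with $F_{x'}(a)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hub}]
Almost surely $v_0$ is the only vertex at $z$, so $Y_n'=\Psi_n(z)-D_n$ equals $\nu_n[0,z)$. The proof of Lemma \ref{step} applies equally to the half-open interval. Hence $Y_n'$ satisfies that lemma with $F=F_z$, and so it too converges to a zero of $F_z$ and satisfies Lemma \ref{confine}. By \eqref{interval} and a union bound, it suffices to show that for large $N$ we have $\Psi_N(z)=p+O(1/N)$ and $Y_N'=p'+O(1/N)$ with positive probability.

Let the first two new vertices fall on opposite sides of $z$. At each later step we may prescribe, with positive probability, the side on which the new vertex falls, and whether the sample lies wholly below $z$, wholly at $z$ or wholly above $z$. Up to rounding, let a proportion $z$ of the new vertices fall below $z$, and use the three kinds of sample in proportions $g(p')$, $g(p)-g(p')$ and $1-g(p)$. These are non-negative because $g$ increases from $0$ to $1$. Every zero $y$ of $F_z$ satisfies $(2+\alpha)y=(1+\alpha)z+g(y)$, so this produces the required values.
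\end{proof}

\begin{proof}[Proof of Corollary \ref{atoms}]
If $p$ is a touchpoint of $F_x$, then by Theorem \ref{sides} one of $\Psi^\pm(x)$ equals $p$ with positive probability, while the other almost surely does not. This proves part 1.

By the proof of that theorem, almost surely both $\Psi^\pm(x)$ are zeros of $F_x$ for all $x\in[0,1]$; for the remaining values $\Psi^-(0)=0$ and $\Psi^+(1)=1$ this is immediate. The derivative $F_x'=g'-(2+\alpha)$ is the same for every $x$. Let $U\subseteq(0,1)$ be the set where it is positive, which is non-empty exactly when $\alpha<\alpha_{\mathrm c}$. Any zero in $U$ is unstable, so $\Psi^+(x)\notin U$ for all $x\in(0,1)$. If $\nu$ has no atoms, then $U$ is empty by the intermediate value theorem. If $\nu$ has an atom at $x$, then the non-constant polynomial $F_x$ vanishes at both ends of $(\Psi^-(x),\Psi^+(x))$, so this interval meets $U$. This proves part 2.

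If $\Xi_k=1$, then $g$ is the distribution function of the $k$th smallest of $r$ independent uniform variables, so $g'(y)=r\binom{r-1}{k-1}y^{k-1}(1-y)^{r-k}$. This is unimodal with maximum at $\frac{k-1}{r-1}$, which gives the value of $\alpha_{\mathrm c}$ and shows that $U$ is an interval. Two atoms would therefore force $\Psi^+(x)\in U$ for any $x$ strictly between them, which is impossible.
\end{proof}

\section{Example: middle of three}\label{sec:example}

We finish by showing that the distinction between Theorems \ref{main} and \ref{sides} arises in the simplest example of \cite{HJY}, where $r=3$, $\Xi=(0,1,0)$ and $g(y)=3y^2-2y^3$. Take $\alpha=-\frac23$ and $x=\frac59$. Then
\[F_x(y)=-2y^3+3y^2-\tfrac43y+\tfrac5{27}=2\bigl(y-\tfrac13\bigr)^2\bigl(\tfrac56-y\bigr),\]
so $\frac13$ is a positive touchpoint and $\frac56$ is a stable zero. By Theorem \ref{main}, $\Psi_n\bigl(\frac59\bigr)$ converges to each of these with positive probability.

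For $q>\frac59$, however, $F_q$ is positive on $\bigl[0,\frac56\bigr]$, so $\Psi(q)>\frac56$. The right-continuous distribution function of $\nu$ therefore cannot take the value $\frac13$ at $\frac59$. Theorem \ref{sides} gives the full picture: $\nu\bigl[0,\frac59\bigr]=\frac56$ almost surely, and the mass of $\nu$ at $\frac59$ is either $0$ or $\frac12$, each with positive probability.

\end{document}
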